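\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,manfnt}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\SK}{\mathrm{SK}}
\newcommand{\SKbar}{\overline{\mathrm{SK}}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Cobf}{\mathrm{Cobf}}
\newcommand{\Ctriv}{\mathrm{Cob}_{n+1}^{\partial_{\mathrm{triv}}}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\MTSO}{\mathrm{MTSO}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\free}{\mathrm{free}}
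\DeclareMathOperator{\inter}{int}
\newcommand{\cube}{\text{\mancube}}
\newcommand{\Mfd}[1]{\overline{\mathrm{Mfd}}^\partial_{#1}}
\newcommand{\mbar}{\Mfd{n}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}

\title{The homotopy type of the cobordism cut and paste spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoekzema, Rovi and Semikina constructed a spectrum from cubes of $n$-manifolds and showed that its $\pi_0$ is the cobordism cut and paste group $\SKbar^\partial_n$. We determine its whole homotopy type. It is the group completion of the classifying space of the trivial boundary cobordism category, and its infinite loop space is the fibre of a Pontryagin--Thom map to $\Omega^{\infty-2}\MTSO(n+1)$. We also identify topological cut and paste $K$-theory with the loop space of the cobordism category with free boundary, which answers the oriented case of a question of Merling, Raptis and Semikina. As applications we describe both theories explicitly in dimensions one and two, and we extend the classical description of cut and paste invariants rationally to all degrees.
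\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two closed oriented $n$-manifolds are cut and paste equivalent if one can pass from one to the other by repeatedly cutting along a hypersurface and regluing by a diffeomorphism. Karras, Kreck, Neumann and Ossa \cite{KKNO} computed the resulting group $\SK_n$, and also the quotient $\SKbar_n$ in which cobordant manifolds are identified. The first is detected by the Euler characteristic and the signature, the second by the signature alone.

Both groups have versions for manifolds with boundary, and these have been lifted to spectra. In \cite{HMMRS} the group $\SK_n^\partial$ was realised as $\pi_0$ of a spectrum, using the $K$-theory of squares of \cite{CKMZ}. Hoekzema, Rovi and Semikina \cite{HRS} then built a quadrisimplicial set $X^*_{\bullet,\bullet,\bullet}$. Two of its directions record pushout squares of embeddings of $n$-manifolds, the third records cobordisms that are trivial on the boundary, and the fourth records the topology. It gives two infinite loop spaces
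\[
K^\square(\mbar)=\Omega|X^*_{\bullet,\bullet,0}|,
\qquad
K^\cube(\mbar)=\Omega|X^*_{\bullet,\bullet,\bullet}|.
\]
The main theorem of \cite{HRS} is an isomorphism $K_0^\cube(\mbar)\cong\SKbar^\partial_n$.

Much less is known in positive degrees. Merling, Raptis and Semikina \cite{MRS} mapped $\Omega B\Cobf_n$ to topological cut and paste $K$-theory, where $\Cobf_n$ is the category of closed $(n-1)$-manifolds and cobordisms with free boundary components. They proved that this map is an isomorphism on $\pi_0$ and asked whether it is a weak equivalence. In the unoriented setting they also detected the Kervaire semicharacteristic on $\pi_1$. General comparisons between squares, $S_\bullet$- and cobordism models of $K$-theory are given in \cite{CS,RS19,RS26}. To our knowledge, none of the groups $K_i^\square(\mbar)$ or $K_i^\cube(\mbar)$ with $i,n\geq1$ had been computed.

In this paper we determine both homotopy types. The simplices $X^*_{0,0,\bullet}$ form the nerve of the trivial boundary cobordism category $\Ctriv$. The inclusion $B\Ctriv\to|X^*_{\bullet,\bullet,\bullet}|$ is shown in \cite[Section 6]{HRS} to vanish on $\pi_1$. It is in fact nullhomotopic in two ways, since every manifold or cobordism $M$ receives both a vertical and a horizontal map from $\varnothing$. Running along $\varnothing\rightarrowtail M$ and back along $\varnothing\hookrightarrow M$ defines a map
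\[
\iota\colon B\Ctriv\longrightarrow K^\cube(\mbar).
\]
To state the results, put
\[
\mM=\coprod_\Sigma B\Diff(\Sigma),\qquad \mT=\coprod_\Sigma B\Triv(\Sigma).
\]
Here $\Sigma$ runs over the diffeomorphism classes of closed connected oriented $(n-1)$-manifolds, and $\Triv(\Sigma)$ is the category of manifolds diffeomorphic to $\Sigma$ and trivial cobordisms between them. The spaces $B\Diff(\Sigma)$ and $B\Triv(\Sigma)$ differ only by concordances of $\Sigma$ (Lemma \ref{lem:triv}).

\begin{introthm}\label{thmA}
For every $n\geq1$, the map $\iota$ exhibits $K^\cube(\mbar)$ as the group completion of $B\Ctriv$ under disjoint union. There is a homotopy fibre sequence
\[
K^\cube(\mbar)\xrightarrow{\ \partial\ }Q(\mT_+)\xrightarrow{\ \bar\alpha\ }\Omega^{\infty-2}\MTSO(n+1),
\]
where $\partial$ takes boundaries and $\bar\alpha$ is a Pontryagin--Thom map.
\end{introthm}

On $\pi_0$, the first statement identifies $K_0^\cube(\mbar)$ with the trivial boundary cobordism group $\Omega_n^\partial$. As $\Omega_n^\partial\cong\SKbar_n^\partial$ by \cite[Section 2.3]{HRS}, this is the main theorem of \cite{HRS}. Theorem \ref{thmA} says that the cut and paste relation follows from the cobordism relation in every degree. It also gives a long exact sequence
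\[
\cdots\to\pi^s_{i+1}(\mT_+)\to\pi_{i-1}\MTSO(n+1)\to K_i^\cube(\mbar)\to\pi_i^s(\mT_+)\to\cdots.
\]

The same method answers the question of \cite{MRS} for oriented manifolds.

\begin{introthm}\label{thmB}
For every $n\geq1$, the comparison of Section \ref{sec:strings} is an equivalence of infinite loop spaces $\Omega B\Cobf_n\simeq K^\square(\mbar)$. There is a homotopy fibre sequence
\[
K^\square(\mbar)\xrightarrow{\ \partial\ }Q(\mM_+)\xrightarrow{\ \alpha\ }\Omega^{\infty-1}\MTSO(n).
\]
This holds both for the definition of $K^\square$ in \cite{HRS} and for the one in \cite{MRS}.
\end{introthm}

Write $\SK_{n,i}\subseteq K_i^\square(\mbar)$ and $\SKbar_{n,i}\subseteq K_i^\cube(\mbar)$ for the kernels of $\partial$. For $i=0$ these are the classical groups $\SK_n$ and $\SKbar_n$, by the exact sequences of \cite{HMMRS,HRS}. Let $e$ be the Euler class and $\mathcal L_j$ the component of the Hirzebruch class in cohomological degree $j$.

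\begin{introthm}\label{thmC}
\leavevmode
\begin{enumerate}
\item In dimensions one and two,
\begin{align*}
K^\square(\Mfd1)&\simeq QS^0,\\
K^\cube(\Mfd1)&\simeq QS^0\times Q(S^1\wedge\CP^\infty_+),\\
K^\square(\Mfd2)&\simeq\Omega^\infty\MTSO(2)\times Q(\CP^\infty_+),\\
K^\cube(\Mfd2)&\simeq\Omega^{\infty-1}\MTSO(3)\times Q(\CP^\infty_+).
\end{align*}
\item For all $n\geq1$ and $i\geq0$, both maps $\partial$ have finitely generated kernel and cokernel on $\pi_i$. The group $\Hom(\SK_{n,i},\Q)$ vanishes for $n$ odd, and for $n$ even it is the subspace
\[
e\cdot H^i(BSO(n);\Q)+\Q\cdot\mathcal L_{n+i}\ \subseteq\ H^{n+i}(BSO(n);\Q).
\]
For $n$ odd, $\SKbar_{n,i}\otimes\Q\cong H_{i-1}(BSO(n+1);\Q)$.
\end{enumerate}
\end{introthm}

For $i=0$, the two classes in (2) are the Euler characteristic and the signature. We do not treat other tangential structures, nor the discrete spectrum of \cite{HMMRS}.

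The proof of Theorems \ref{thmA} and \ref{thmB} has three steps.
\begin{enumerate}
\item In a grid of pushout squares, a boundary component of the smallest manifold is extended horizontally, extended vertically, or left alone. We label the components by simplices of an interval whose ends stand for the two directions. The labels do not change the homotopy type.
\item Once labels are chosen, the two directions act on disjoint parts of the boundary. A collar of one part is then an initial object for the other direction. This lets us replace grids by strings of cobordisms with free boundary, separately in each degree of the cobordism direction. Degree zero gives Theorem \ref{thmB}.
\item We realise the cobordism direction using Steimle's additivity theorem \cite{Steimle}. After group completion, the hypersurfaces along which a string is glued make a contractible contribution. This gives Theorem \ref{thmA}.
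\end{enumerate}

The sections are arranged in this order. Section \ref{sec:cob} collects what we need about cobordism categories. Section \ref{sec:grids} defines grids, strings and labellings. We prove Theorem \ref{thmB} in Section \ref{sec:square}, Theorem \ref{thmA} in Section \ref{sec:cube}, and Theorem \ref{thmC} in Section \ref{sec:higher}.

\subsection*{Conventions}
Throughout, $n\geq1$. Manifolds are compact, smooth and oriented, and embeddings and diffeomorphisms preserve orientations. An equivalence is a weak homotopy equivalence. Fibres and pullbacks of spaces are meant in the homotopical sense. We write $\|-\|$ for fat realisation and $Q=\Omega^\infty\Sigma^\infty$.

\section{Cobordism categories of manifolds with boundary}\label{sec:cob}

\subsection{Moduli spaces and group completion}
The \emph{moduli space} of a given kind of diagram of manifolds is the classifying space of the simplicial groupoid whose $r$-simplices are the families of such diagrams over $\Delta^r$. Families are continuous in the parameter and smooth along the fibres. Constructions that are defined up to canonical isomorphism give homotopy coherent diagrams of moduli spaces.

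Collars, neat embeddings in Euclidean space and positive lengths of cobordisms are contractible choices, so we add or forget them freely. If all manifolds in a diagram are embedded, as in \cite{HRS}, the moduli space is modelled by the simplicial \emph{set} of families.

Colouring the connected components of a diagram by $\{1,\dots,s\}$ turns our moduli spaces into special $\Gamma$-spaces, that is, into $E_\infty$-monoids under disjoint union. This is the structure used in \cite[Section 5]{HRS}. For a $\Gamma$-space $A$ we write $\KK(A)$ for the associated connective spectrum. We use the following standard facts \cite{Segal,BF}.
\begin{itemize}
\item The functor $\KK$ commutes with realisation and with finite products of $E_\infty$-monoids. It identifies grouplike $E_\infty$-monoids with connective spectra.
\item The group completion of an $E_\infty$-monoid $A$ is $A^{\gp}=\Omega^\infty\KK(A)\simeq\Omega\|A^\bullet\|$, where $A^\bullet$ is the bar construction.
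\item If $A$ is the free $E_\infty$-monoid on a space $Z$, then $\KK(A)\simeq\Sigma^\infty Z_+$.
\end{itemize}

\begin{lemma}\label{lem:gp}
Let $A\xrightarrow{f}U\xleftarrow{g}U'$ be maps of $E_\infty$-monoids, with $U$ and $U'$ grouplike. Suppose that for each $a\in\pi_0A$ there is $a'\in\pi_0A$ with $f(a+a')=0$. Then $(A\times_UU')^{\gp}\to A^{\gp}\times_UU'$ is an equivalence.
\end{lemma}

\begin{proof}
Let $E=A\times_UU'$, let $G$ be the fibre of $g$, and let $A'\subseteq A$ be the union of the components hit by $E$. Then $E\to A'$ is a principal $G$-fibration, so $A'$ is the realisation of the simplicial $E_\infty$-monoid $[p]\mapsto G^p\times E$. Hence $\KK(G)\to\KK(E)\to\KK(A')$ is a cofibre sequence.

By hypothesis $A'$ is cofinal in $A$. The group completion theorem \cite{MS} therefore identifies $(A')^{\gp}$ with the union of the components of $A^{\gp}$ in the subgroup generated by $\pi_0A'$. Since $a-b=(a+b')-(b+b')$, this subgroup consists of all classes whose image in $\pi_0U$ comes from $\pi_0U'$. So the map in question is a map of extensions of $(A')^{\gp}$ by $G$, and the five lemma applies.
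\end{proof}

\subsection{Classical cobordism categories}
Let $\Cob_d$ be the category of closed $(d-1)$-manifolds and $d$-dimensional cobordisms, and let $\Cob_d^\partial$ be the version in which manifolds and cobordisms may have boundary. We regard these as non-unital categories and identify them with their semi-simplicial nerves $N_\bullet$.

Let $\MTSO(d)$ be the Thom spectrum of the inverse of the universal bundle on $BSO(d)$, where $BSO(0)$ consists of two points. The map $BSO(d)\to BSO(d+1)$ induces a map
\[
\delta\colon\MTSO(d)\to S^1\wedge\MTSO(d+1),
\]
whose fibre is $\Sigma^\infty BSO(d+1)_+$.

\begin{thm}[\cite{GMTW,Genauer,Nguyen}]\label{thm:GMTW}
The Pontryagin--Thom construction is an equivalence of infinite loop spaces $B\Cob_d\simeq\Omega^{\infty-1}\MTSO(d)$. It identifies the boundary map $B\Cob^\partial_{d+1}\to B\Cob_d$ with the inclusion of the fibre of $\Omega^{\infty-1}\delta$. In particular $B\Cob_{d+1}^\partial\simeq Q(S^1\wedge BSO(d+1)_+)$.
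\end{thm}

A semi-Segal space is \emph{weakly unital} if every object is, up to homotopy, the target of an equivalence. A map is weakly unital if it preserves equivalences. In the categories below, cylinders provide these equivalences.

\begin{thm}[{\cite[Theorems 2.3 and 2.11, Lemma 4.4]{Steimle}}]\label{thm:Steimle}
Let $\mathcal D'\to\mathcal D\xleftarrow{P}\mathcal C$ be weakly unital maps of weakly unital semi-Segal spaces. If $P$ is a level, cartesian and cocartesian fibration, then
\[
B(\mathcal D'\times_{\mathcal D}\mathcal C)\simeq B\mathcal D'\times_{B\mathcal D}B\mathcal C.
\]
The boundary functor $\Cob^\partial_{d+1}\to\Cob_d$ satisfies the hypotheses on $P$.
\end{thm}

The hypotheses on $P$ pass to finite products. They also hold for $\mathcal C\to *$, so $B$ preserves finite products of weakly unital semi-Segal spaces. In particular the classifying spaces in this section are $E_\infty$-monoids.

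\subsection{Fibre sequences for trivial and free boundary}

\begin{definition}
A cobordism is \emph{trivial} if it is diffeomorphic to a cylinder relative to its incoming end. Let $\Triv_n\subseteq\Cob_n$ be the subcategory of all objects and all trivial cobordisms. Let $\Triv(\Sigma)$ be its full subcategory on the manifolds diffeomorphic to $\Sigma$.

The category $\Ctriv$ of \cite{HRS} is the preimage of $\Triv_n$ under $\Cob^\partial_{n+1}\to\Cob_n$. The category $\Cobf_n$ of \cite{MRS} is the full subcategory of $\Cob_n^\partial$ on the closed manifolds.
\end{definition}

\begin{lemma}\label{lem:triv}
There is an equivalence $(B\Triv_n)^{\gp}\simeq Q(\mT_+)$. The fibre of the inclusion of objects $B\Diff(\Sigma)\to B\Triv(\Sigma)$ is the classifying space of the concordance group $\Diff(\Sigma\times[0,1]\ \mathrm{rel}\ \Sigma\times\{0\})$.
\end{lemma}

\begin{proof}
The space $N_m\Triv_n$ is the free $E_\infty$-monoid on $\coprod_\Sigma N_m\Triv(\Sigma)$, compatibly with face maps. Applying $\KK$ and realising gives the first claim.

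Every morphism of $\Triv(\Sigma)$ is an equivalence. Hence the nerve of the category of objects under $\Sigma$, which has contractible realisation, is homotopy cartesian over the nerve of $\Triv(\Sigma)$. By \cite[Proposition 1.6]{Segal}, the fibre in question is the space of morphisms with source $\Sigma$. This is the moduli space of trivial cobordisms relative to their incoming end $\Sigma$, as claimed.
\end{proof}

Related statements for $h$-cobordism categories are proved in \cite{RSh}. The maps in Theorems \ref{thmA} and \ref{thmB} are the infinite loop maps
\begin{align*}
\bar\alpha&\colon Q(\mT_+)\longrightarrow B\Cob_n\simeq\Omega^{\infty-1}\MTSO(n)\xrightarrow{\ \delta\ }\Omega^{\infty-2}\MTSO(n+1),\\
\alpha&\colon Q(\mM_+)\longrightarrow\Omega B\Cob_{n-1}\simeq\Omega^\infty\MTSO(n-1)\xrightarrow{\ \delta\ }\Omega^{\infty-1}\MTSO(n).
\end{align*}
The first is induced by $\Triv_n\subseteq\Cob_n$. The second is induced by regarding a closed manifold as an endomorphism of $\varnothing$.

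The next proposition is a formal consequence of the quoted theorems. It uses Theorem \ref{thm:Steimle} in the same way as \cite[Section 2.4]{HRS}.

\begin{prop}\label{prop:fibres}
There is an equivalence of infinite loop spaces
\begin{equation}\label{eq:pullback}
(B\Ctriv)^{\gp}\simeq Q(\mT_+)\times_{B\Cob_n}B\Cob^\partial_{n+1},
\end{equation}
and this space is the fibre of $\bar\alpha$. The space $\Omega B\Cobf_n$ is the fibre of $\alpha$.
\end{prop}

\begin{proof}
Theorem \ref{thm:Steimle} gives $B\Ctriv\simeq B\Triv_n\times_{B\Cob_n}B\Cob^\partial_{n+1}$. Lemma \ref{lem:gp} applies, with $a'$ obtained from $a$ by reversing the orientation. Together with Lemma \ref{lem:triv} this gives \eqref{eq:pullback}. By Theorem \ref{thm:GMTW}, the right-hand side is the fibre of $\bar\alpha$.

Let $\mathcal E\subseteq\Cob_{n-1}$ be the full subcategory on $\varnothing$. Its preimage in $\Cob_n^\partial$ is $\Cobf_n$. By the same two theorems, $B\Cobf_n$ is the fibre of $B\mathcal E\to\Omega^{\infty-2}\MTSO(n)$. The nerve of $\mathcal E$ is the bar construction of the free $E_\infty$-monoid on $\mM$, so $\Omega B\mathcal E\simeq Q(\mM_+)$. Taking loops finishes the proof.
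\end{proof}

\section{Grids and strings of manifolds with boundary}\label{sec:grids}

We treat all degrees $m\geq0$ of the cobordism direction at once, by viewing a sequence of $m$ cobordisms as a single manifold with extra structure.

\subsection{Chains and walls}

\begin{definition}
An \emph{$m$-chain} is an $m$-simplex of the nerve of $\Ctriv$, and an \emph{$m$-wall} is an $m$-simplex of the nerve of $\Triv_n$.
\end{definition}

So a $0$-chain is an $n$-manifold with boundary, and a $0$-wall is a closed $(n-1)$-manifold. For $m\geq1$ we identify a chain $A$ with the composite cobordism, together with its $m+1$ \emph{levels} and the germs of their product neighbourhoods. We then write $\partial A$ for the trivial part of the boundary, called $\partial A_{bdy}$ in \cite{HRS}. In all cases $\partial A$ is a wall, and we put $\inter A=A\setminus\partial A$. All embeddings and collars are required to preserve the levels and to be cylindrical near them.

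Chains behave like manifolds with boundary in the following respects.
\begin{itemize}
\item Every union of components of a wall is a wall.
\item If $N$ is a wall, then $N\times[0,1]$ is a chain. Cutting a chain along a wall in its interior gives a chain.
\item The collars of a union of components of $\partial A$ form a contractible space. The usual proof works, since the inward vector fields that are cylindrical near the levels form a convex set.
\end{itemize}

\subsection{The spaces $X_{k,l,m}$ of grids}
An embedding of chains $A\to B$ is an \emph{$\SK$-embedding} if each component of $\partial A$ goes either into $\partial B$ or into $\inter B$. A \emph{$(k,l)$-grid} is a diagram $(A_{ij})_{0\leq i\leq k,\,0\leq j\leq l}$ of chains and $\SK$-embeddings in which every square is a pushout of spaces. We regard all $A_{ij}$ as subsets of $A_{kl}$. The pushout condition then reads
\begin{equation}\label{eq:pushout}
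A_{i'j}\cap A_{ij'}=A_{ij},\qquad A_{i'j}\cup A_{ij'}=A_{i'j'}\qquad(i\leq i',\ j\leq j').
\end{equation}
We call $i$ the vertical index, $j$ the horizontal index, and $A_{00}$ the \emph{corner}.

Let $X_{k,l,m}$ be the moduli space of $(k,l)$-grids of $m$-chains. It is simplicial in $k$ and $l$, and semi-simplicial in $m$. The quadrisimplicial set of \cite[Section 3]{HRS} is obtained from the embedded model of $X$ by freely adding degeneracies in the direction $m$; these are the cobordisms of length zero. Therefore
\[
K^\cube(\mbar)\simeq\Omega\|X_{\bullet,\bullet,\bullet}\|,\qquad K^\square(\mbar)\simeq\Omega\|X_{\bullet,\bullet,0}\|.
\]

In \cite{HRS} the condition of being an $\SK$-embedding is imposed fibrewise. A component of $\partial A$ may thus lie in $\partial B$ at one parameter and in $\inter B$ at nearby parameters. Such \emph{jumps} are excluded in \cite{MRS}. Let $X'_{k,l,m}$ be the moduli space defined by the families without jumps.

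The topological cut and paste $K$-theory of \cite{MRS} is equivalent to $\Omega\|X'_{\bullet,\bullet,0}\|$. Indeed, their description of an orientation by a classifying map is a contractible choice. Their use of sets rather than groupoids of grids does not affect the realisation, by the swallowing lemma \cite[Lemma 1.6.5]{Waldhausen}, because isomorphisms are among the vertical maps.

\subsection{The spaces $\Str_{q,m}$ of strings}\label{sec:strings}

\begin{definition}
A \emph{string of length $q\geq1$} is a chain that is decomposed as $W_1\cup\dots\cup W_q$, together with disjoint walls $S_0,\dots,S_q$. Each $W_i$ is a chain with
\[
\partial W_i=\overline{S}_{i-1}\sqcup\partial_fW_i\sqcup S_i,
\]
consecutive pieces meet in $W_i\cap W_{i+1}=S_i$, and other pairs of pieces are disjoint. We call $\partial_fW_i$ the \emph{free boundary}. A string of length $0$ is a wall $S_0$.
\end{definition}

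Let $\Str_{q,m}$ be the moduli space of strings of $m$-chains. The face $d_i$ forgets $S_i$: it merges $W_i$ and $W_{i+1}$ if $0<i<q$, and discards the adjacent piece if $i=0$ or $i=q$. Thus $\Str_{\bullet,0}$ is a model for the nerve of $\Cobf_n$.

By uniqueness of collars, cutting a string into its pieces gives an equivalence
\begin{equation}\label{eq:cut}
\Str_{q,m}\simeq(N_m\Triv_n)^{2q+1}\times_{(N_m\Cob_n)^q}(N_m\Cob^\partial_{n+1})^q.
\end{equation}
The first factor records the walls $S_i$ and $\partial_fW_i$, and it maps to the tuple of walls $\overline S_{i-1}\sqcup\partial_fW_i\sqcup S_i$.

Put $F_{k,l,m}=\Str_{k+l+1,m}$. The $i$th vertical face forgets $S_{k-i}$, and the $j$th horizontal face forgets $S_{k+1+j}$. There are maps
\[
X_{k,l,m}\xleftarrow{\ \Phi\ }F_{k,l,m}\xrightarrow{\ \Psi\ }\Str_{k,m}.
\]
The map $\Phi$ reads a string from the middle outwards:
\[
A_{ij}=W_{k+1-i}\cup\dots\cup W_{k+1+j}.
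\]
It factors through $X'$. The map $\Psi$ keeps the part of the string from $S_0$ to $S_k$. It reverses the order of the vertical faces, which does not matter for realisations.

\begin{remk}
For $m=0$, passing from strings to grids is the idea behind the comparison map of \cite{MRS}, and $\Phi$ is a non-unital form of it. On the diagonal $k=l$, the source of $\Phi$ is the edgewise subdivision of the nerve of $\Cobf_n$. We leave out identity cobordisms, which would have to be thickened to collars in order to become entries of a grid.
\end{remk}

\subsection{The spaces $\widehat X_{k,l;p}$ and $\widehat F_{k,l;p}$ of labelled grids}
Until the end of Section \ref{sec:square} we fix $m$ and mostly omit it from the notation.

A component of $\partial A_{00}$ is \emph{covered horizontally} if it lies in $\inter A_{0l}$, and \emph{covered vertically} if it lies in $\inter A_{k0}$. It cannot be both, because $A_{0l}\cap A_{k0}=A_{00}$. Hence the closures of $A_{0l}\setminus A_{00}$ and $A_{k0}\setminus A_{00}$ are disjoint. A component that is not covered lies in $\partial A_{kl}$.

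Let $\Delta[1]$ be the simplicial interval. We denote its two vertices, and their degeneracies, by $h$ and $v$.

\begin{definition}
A \emph{$p$-labelling} of a grid is a function $\pi_0(\partial A_{00})\to\Delta[1]_p$ with value $h$ on the horizontally covered components and value $v$ on the vertically covered ones. The other components may have any label, including $h$ and $v$. In a family, labels are locally constant.
\end{definition}

For a labelled grid write $\partial A_{00}=H_0\sqcup R\sqcup V_0$, where $H_0$ is the part labelled $h$ and $V_0$ is the part labelled $v$. Define $H_j$ and $V_i$ by
\[
\partial A_{0j}=H_j\sqcup R\sqcup V_0,\qquad\partial A_{i0}=H_0\sqcup R\sqcup V_i.
\]
Since $A_{ij}=A_{i0}\cup A_{0j}$ and the two closures above are disjoint, we have
\[
\partial A_{ij}=H_j\sqcup R\sqcup V_i.
\]
We label $H_j$ by $h$ and $V_i$ by $v$, and keep the labels on $R$. Every subgrid thereby inherits a labelling. The moduli spaces $\widehat X_{k,l;p}$ of $p$-labelled grids are therefore semi-simplicial in $k$ and $l$, and simplicial in $p$.

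\begin{definition}
A \emph{horizontal marking} of a labelled grid is a decomposition of each $H_j$ into walls $H_j^{\act}\sqcup H_j^{\free}$, called \emph{active} and \emph{free}, such that
\[
H_j^{\act}\subseteq\inter A_{0,j+1},\qquad H_j^{\free}\subseteq H_{j+1}^{\free}\qquad(0\leq j<l).
\]
In a family it is locally constant. \emph{Vertical markings} are defined symmetrically.
\end{definition}

Let $\widehat F_{k,l;p}$ be the moduli space of $p$-labelled grids with both markings. Markings restrict to subgrids. If a simplicial operator in $p$ changes the label of a component of $R$ to $h$ or $v$, that component is declared free.

\begin{lemma}\label{lem:Fhat}
The space $\widehat F_{k,l;p}$ is the moduli space of strings of length $k+l+1$ together with an arbitrary function $\pi_0(\partial_fW_{k+1})\to\Delta[1]_p$. The underlying grid of such a string is given by $\Phi$.
\end{lemma}

\begin{proof}
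Take a grid with both markings. Put $W_{k+1}=A_{00}$, and for $j\geq1$ let $W_{k+1+j}$ be the closure of $A_{0j}\setminus A_{0,j-1}$. The conditions on a horizontal marking say that this piece is attached exactly along $H_{j-1}^{\act}$. The rest of its boundary is $H_j^{\act}\sqcup(H_j^{\free}\setminus H_{j-1}^{\free})$. Put $S_{k+1+j}=H_j^{\act}$ for $j\geq0$, and treat the vertical direction symmetrically. This gives a string with $\partial_fW_{k+1}=H_0^{\free}\sqcup R\sqcup V_0^{\free}$.

Conversely, take a string and a function as in the statement. Label $S_{k+1}$ by $h$ and $S_k$ by $v$. Declare the walls $S_i$ active, and all other components of the $H_j$ and $V_i$ free. The two constructions are mutually inverse.
\end{proof}

\section{Recovering the free boundary cobordism category from grids}\label{sec:square}

This section proves the following comparison, on which both main theorems rest.

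\begin{thm}\label{thm:compare}
For every $m\geq0$ the maps
\[
\|X_{\bullet,\bullet,m}\|\xleftarrow{\ \Phi\ }\|F_{\bullet,\bullet,m}\|\xrightarrow{\ \Psi\ }\|\Str_{\bullet,m}\|
\]
are equivalences of $\Gamma$-spaces. The same holds with $X'$ in place of $X$.
\end{thm}

All constructions below carry a colouring of components along with them, so we suppress colourings. None of them is needed to create or remove jumps except in Lemma \ref{lem:labels}, so the other arguments apply to $X$ and $X'$ alike. By Lemma \ref{lem:Fhat}, forgetting markings and labels gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\|\widehat F_{\bullet,\bullet;\bullet}\|\arrow[r]\arrow[d]&\|\widehat X_{\bullet,\bullet;\bullet}\|\arrow[d]\\
\|F_{\bullet,\bullet}\|\arrow[r,"\Phi"]&\|X_{\bullet,\bullet}\|.
\end{tikzcd}
\end{equation}
We show that its other three maps are equivalences, starting with the vertical ones.

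\begin{lemma}\label{lem:labels}
For all $k,l$, the maps $\|\widehat F_{k,l;\bullet}\|\to F_{k,l}$ and $\|\widehat X_{k,l;\bullet}\|\to X_{k,l}$ are equivalences. The same holds for $X'$.
\end{lemma}

\begin{proof}
We use the embedded models. For a fixed family of strings over $\Delta^r$, the labellings form a power of $\Delta[1]$ by Lemma \ref{lem:Fhat}. This is contractible, which proves the claim for $F$.

For a fixed family of grids over $\Delta^r$, the simplicial set of labellings is a product with one factor for each component of $\partial A_{00}$. The factor is $\Delta[1]$ if the component is nowhere covered. It is a point if the component is covered somewhere, but only ever in one direction. It is empty if the component is covered horizontally at one parameter and vertically at another. Call the family \emph{good} if the last case does not occur. Then $\|\widehat X_{k,l;\bullet}\|$ maps by an equivalence to the simplicial subset $X^g\subseteq X_{k,l}$ of good families. Families without jumps are good, so this proves the claim for $X'$.

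It remains to show that the relative homotopy groups of $(X_{k,l},X^g)$ vanish. By simplicial approximation, a relative class is represented by a family over a triangulated disc $D$ which is good on every simplex of $\partial D$. Let $\widetilde D\to D$ be the finite covering whose points are the pairs $(b,T)$, with $T$ a component of $\partial A_{00}$ at $b$. It is the disjoint union of the open sets $U_h$ and $U_v$ on which $T$ is covered horizontally and vertically, and the compact set $U_0$ on which $T$ is not covered.

Choose a fibrewise collar $\partial A_{kl}\times[0,1]\subseteq A_{kl}$, so thin that $T\times(0,1]\subseteq\inter A_{00}$ for all $(b,T)\in U_0$. Let $(b,T)$ lie in a sufficiently small neighbourhood $O$ of $U_0$. Then $T$ lies in the collar of one component $T'$ of $\partial A_{kl}$. Each $\partial A_{ij}$ meets this collar in a single component, which is $C^\infty$-close to $T'$. Hence
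\[
A_{ij}\cap(T'\times[0,1])=\{(x,t)\mid t\geq g_{ij}(x)\}
\]
for smooth functions $g_{ij}\colon T'\to[0,1)$. They depend continuously on $(b,T)$ and are cylindrical near the levels.

Within this collar, the $\SK$-condition says that $g_{ij}-g_{i'j'}$ is identically zero or everywhere positive whenever $i\leq i'$ and $j\leq j'$. Condition \eqref{eq:pushout} says that
\[
\max(g_{i'j},g_{ij'})=g_{ij},\qquad\min(g_{i'j},g_{ij'})=g_{i'j'}.
\]
Both conditions survive when all the $g_{ij}$ are multiplied by the same non-negative number.

Choose a continuous $\mu\colon\widetilde D\to[0,1]$ which is supported in $O$ and equal to $1$ near $U_0$. At time $u\in[0,1]$, replace $g_{ij}$ by $(1-u\,\mu(b,T))\,g_{ij}$. Different components $T$ over the same $b$ use disjoint collars, so this defines a family of grids over $D\times[0,1]$. Extend the Euclidean embeddings given at time $0$ to this family.

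During the deformation, no component becomes covered in a direction in which it was not covered at time $0$. So the family is good over $\sigma\times[0,1]$ for every simplex $\sigma$ of $\partial D$. At time $1$ nothing is covered near $U_0$. The loci of horizontal and vertical covering then have compact closures inside $U_h$ and $U_v$ respectively, so the family is good on all sufficiently small simplices of $D\times\{1\}$. Triangulate $D\times[0,1]$ by subdividing the prisms, leaving the bottom unchanged and making the top sufficiently fine. This gives a homotopy of pairs from our class into $X^g$.
\end{proof}

For the top map in \eqref{eq:square} we use a variant of the standard extra degeneracy argument.

\begin{lemma}\label{lem:cone}
Let $\rho\colon Z^{(2)}_\bullet\to Z^{(1)}_\bullet$ be a map of augmented semi-simplicial spaces which is an equivalence in every degree $l\geq-1$. Suppose there are maps $s\colon Z^{(2)}_l\to Z^{(1)}_{l+1}$, for $l\geq-1$, with
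\[
d_0s=\rho,\qquad d_{j+1}s=sd_j\quad(0\leq j\leq l).
\]
Then the augmentation $\|Z^{(1)}_\bullet\|\to Z^{(1)}_{-1}$ is an equivalence.
\end{lemma}

\begin{proof}
Consider the maps
\[
\|Z^{(2)}_\bullet\|\longrightarrow Z^{(2)}_{-1}\xrightarrow{\ s\ }\|Z^{(1)}_\bullet\|\longrightarrow Z^{(1)}_{-1}.
\]
The composite of the last two is $\rho$. The composite of the first two is homotopic to $\|\rho\|$: at time $u$, send $(z,t)\in Z^{(2)}_l\times\Delta^l$ to $(sz,(u,(1-u)t))$. Both composites are thus equivalences, and hence so are all three maps.
\end{proof}

\begin{lemma}\label{lem:collar}
Fix $k$ and $p$. Let $Z_l$ be the moduli space of $p$-labelled $(k,l)$-grids, either all with or all without a vertical marking. Let $Z_l^{\mathrm{mk}}$ be the version which also has a horizontal marking. Then $\|Z^{\mathrm{mk}}_\bullet\|\to\|Z_\bullet\|$ is an equivalence.
\end{lemma}

\begin{proof}
The wall $N=R\sqcup V_0$ lies in $\partial A_{0j}$ for every $j$, so the horizontal faces leave it unchanged. For $a=1,2$, let $Z_l^{(a)}$ be the moduli space of grids as in $Z_l$ together with a collar $N\times[0,a]\subseteq A_{00}$ such that $N\times(0,a]\subseteq\inter A_{00}$. The face $d_0$ carries the collar into $A_{01}$. Shortening and forgetting the collar give degreewise equivalences
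\[
Z_\bullet^{(2)}\xrightarrow{\ \rho\ }Z_\bullet^{(1)}\longrightarrow Z_\bullet.
\]

Cut $A_{i0}$ along $N\times\{a\}$ and discard the part of $A_{00}$ outside the collar. This gives a chain
\[
C_i^{(a)}=(N\times[0,a])\cup(A_{i0}\setminus A_{00}),\qquad\partial C_i^{(a)}=(N\times\{a\})\sqcup R\sqcup V_i.
\]
The cut lies in $\inter A_{00}$, so $C_i^{(a)}$ varies continuously in families, even in those with jumps. The chains $C_i^{(a)}$ form a $(k,0)$-grid $C^{(a)}$. We label $N\times\{a\}$ by $h$. The other labels are inherited, as is the vertical marking if there is one.

Let $Z_{-1}^{(a)}$ be the moduli space of grids as in $Z_0$ whose corner is identified with $N\times[0,a]$, in such a way that $N=N\times\{0\}$ and $H_0=N\times\{a\}$. By \eqref{eq:pushout}, the set $A_{ij}\setminus A_{0j}$ does not depend on $j$. Hence $A\mapsto C^{(a)}$ is an augmentation $Z^{(a)}_\bullet\to Z^{(a)}_{-1}$. Shortening the collar is an equivalence $\rho\colon Z_{-1}^{(2)}\to Z_{-1}^{(1)}$, and it is compatible with the augmentations.

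For $l\geq0$, define $s\colon Z_l^{(2)}\to Z_{l+1}^{(1)}$ by placing $C^{(2)}$ in front of the grid as a new first column, with collar $N\times[0,1]$. The inclusions $C_i^{(2)}\subseteq A_{i0}$ are $\SK$-embeddings without jumps, by the formula for $\partial C_i^{(2)}$. The new squares are pushouts, because
\[
C_{i+1}^{(2)}\cap A_{i0}=C_i^{(2)},\qquad C_{i+1}^{(2)}\cup A_{i0}=A_{i+1,0}.
\]
For $l=-1$, let $s$ send a column to itself, with collar $N\times[0,1]$.

Deleting the new column gives $d_0s=\rho$. Deleting any other column gives $d_{j+1}s=sd_j$, since $C^{(2)}$ is not changed by horizontal faces. By Lemma \ref{lem:cone}, the map $\|Z_\bullet^{(1)}\|\to Z_{-1}^{(1)}$ is an equivalence.

Now run the same argument for $Z^{\mathrm{mk}}$, with the \emph{same} spaces $Z_{-1}^{(a)}$. We only have to extend the horizontal marking to the new column, and we declare all of $N\times\{2\}$ active. This is allowed because it lies in $\inter A_{00}$. We find that $\|Z_\bullet^{\mathrm{mk},(1)}\|\to Z_{-1}^{(1)}$ is an equivalence too. Forgetting the marking commutes with the two augmentations, so it is an equivalence.
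\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The vertical maps in \eqref{eq:square} are equivalences by Lemma \ref{lem:labels}. For the top map, fix $p$ and forget the two markings one at a time. Forgetting the horizontal marking is an equivalence after realising in $l$, by Lemma \ref{lem:collar} with a vertical marking. Forgetting the remaining vertical marking is an equivalence after realising in $k$, by the other case of Lemma \ref{lem:collar} with the two directions exchanged. So the top map is an equivalence, and hence so is $\Phi$.

For $\Psi$, fix $k$. Let $Z_l^{(a)}$ be the moduli space of strings of length $k+l+1$ with a collar $S_k\times[0,a]\subseteq W_{k+1}$ whose inner end lies in $\inter W_{k+1}$. Let $Z_{-1}^{(a)}$ be the moduli space of strings of the form $W_1\cup\dots\cup W_k\cup(S_k\times[0,a])$, with last wall $S_k\times\{a\}$. Forgetting the collars gives equivalences $Z_l^{(a)}\simeq F_{k,l}$ and $Z_{-1}^{(a)}\simeq\Str_k$, under which the augmentation becomes $\Psi$. Inserting $S_k\times\{2\}$ as a new wall defines a map $s$ as in Lemma \ref{lem:cone}. Hence $\|F_{k,\bullet}\|\to\Str_k$ is an equivalence for every $k$.
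\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $m=0$ in Theorem \ref{thm:compare}, so that $\|\Str_{\bullet,0}\|\simeq B\Cobf_n$. Then take loops and apply Proposition \ref{prop:fibres}.
\end{proof}

\section{\texorpdfstring{$K^\cube$}{K-cube} is a group completion}\label{sec:cube}

We now realise the cobordism direction. Put
\[
\mN=B\Ctriv,\qquad\mS_q=\|[m]\mapsto\Str_{q,m}\|.
\]
The maps $\Phi$ and $\Psi$ commute with the faces in the direction $m$. Theorem \ref{thm:compare} therefore gives an equivalence of $\Gamma$-spaces
\begin{equation}\label{eq:XS}
\|X_{\bullet,\bullet,\bullet}\|\simeq\|\mS_\bullet\|.
\end{equation}

A string whose walls $S_i$ are all empty is a $q$-tuple of chains, and merging two of its pieces is disjoint union. Including these strings, and recording the walls $(S_0,\dots,S_q)$ of a general string, gives maps
\begin{equation}\label{eq:NST}
\mN^q\longrightarrow\mS_q\longrightarrow(B\Triv_n)^{q+1}
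\end{equation}
with trivial composite. They are semi-simplicial in $q$. The left term is the bar construction of $\mN$ under disjoint union, and the faces of the right term are the projections.

\begin{prop}\label{prop:cofibre}
For every $q\geq0$, the functor $\KK$ takes \eqref{eq:NST} to a cofibre sequence of spectra.
\end{prop}

\begin{proof}
Write $U=B\Cob_n$ and $U'=B\Cob_{n+1}^\partial$. By \eqref{eq:cut} and Theorem \ref{thm:Steimle},
\[
\mS_q\simeq(B\Triv_n)^{2q+1}\times_{U^q}(U')^q.
\]
Lemma \ref{lem:gp} applies, where $a'$ is obtained from $a$ by reversing all orientations. With Lemma \ref{lem:triv} it gives
\[
\mS_q^{\gp}\simeq\big(Q(\mT_+)^{q+1}\times Q(\mT_+)^q\big)\times_{U^q}(U')^q.
\]
Here the first $q+1$ factors record the $S_i$, and the next $q$ record the free boundaries. The fibre over $0$ of the projection to $Q(\mT_+)^{q+1}$ is $(Q(\mT_+)\times_UU')^q$, which is $(\mN^{\gp})^q$ by \eqref{eq:pullback}. So the group completion of \eqref{eq:NST} is a fibre sequence of infinite loop spaces.

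Its second map is surjective on $\pi_0$. Indeed, given any $S_0,\dots,S_q$, let $W_i$ be the disjoint union of a cylinder on $S_{i-1}$ and a cylinder on $S_i$, each with one free end. A fibre sequence of infinite loop spaces whose second map is surjective on $\pi_0$ is a cofibre sequence of connective spectra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply $\KK$ to \eqref{eq:NST} and realise in $q$. The third term is the realisation of the \v{C}ech nerve of $\KK(B\Triv_n)\to0$, so it is zero. By Proposition \ref{prop:cofibre}, the map
\[
\|\mN^\bullet\|\longrightarrow\|\mS_\bullet\|
\]
induces an equivalence of spectra. Its source is a very special $\Gamma$-space. So is its target, by \eqref{eq:XS} and \cite[Section 5]{HRS}. The map is therefore an equivalence, and we obtain equivalences of infinite loop spaces
\[
\mN^{\gp}\simeq\Omega\|\mN^\bullet\|\simeq\Omega\|\mS_\bullet\|\simeq K^\cube(\mbar).
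\]

We check that this equivalence is induced by $\iota$. For a chain $M$, the edge $\varnothing\rightarrowtail M$ is the image under $\Phi$ of the string $(M,\varnothing)\in F_{1,0,m}$. The edge $\varnothing\hookrightarrow M$ is the image of $(\varnothing,M)\in F_{0,1,m}$. In both strings all the walls $S_i$ are empty, so the two edges form a loop in the realisation of $F$, naturally in $M$. The map $\Psi$ sends the first edge to the loop given by $M\in\Str_{1,m}$, traversed backwards, and the second to a constant path. Up to reversal of loops, $\iota$ thus corresponds to the group completion map $\mN\to\Omega\|\mN^\bullet\|$.

The fibre sequence now follows from Proposition \ref{prop:fibres}.
\end{proof}

The description of $\iota$ in this proof also holds in degree $m=0$ alone. In both Theorem \ref{thmA} and Theorem \ref{thmB} we fix the sign of $\partial$ so that $\partial\iota(M)$ is the class of $\partial M$.

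\section{Higher cut and paste groups}\label{sec:higher}

We finish by proving Theorem \ref{thmC}, beginning with the low dimensions.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
The concordance group of a point is contractible, and so is that of a circle by Smale's theorem \cite{Smale}. For $n\leq2$, Lemma \ref{lem:triv} therefore gives $\mM\simeq\mT$. This space consists of two points if $n=1$, and it is $BSO(2)=\CP^\infty$ if $n=2$.

Let $n=1$. Every $0$-manifold is closed, so $\Cobf_1=\Cob_1^\partial$. Theorems \ref{thmB} and \ref{thm:GMTW} give $K^\square(\Mfd1)\simeq QS^0$. Next, the infinite loop map
\[
Q(\mT_+)=QS^0\times QS^0\longrightarrow B\Cob_1\simeq QS^0
\]
sends the positively oriented point to a generator of $\pi_0$. It is thus an equivalence on the first factor, and so is equivalent to a projection with fibre $QS^0$. Now \eqref{eq:pullback} gives
\[
K^\cube(\Mfd1)\simeq QS^0\times B\Cob_2^\partial\simeq QS^0\times Q(S^1\wedge\CP^\infty_+).
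\]

Let $n=2$. Applying $\iota$ to the universal disc bundle gives maps from $\CP^\infty$ to $K^\square(\Mfd2)$ and to $K^\cube(\Mfd2)$. Their composites with $\partial$ are the canonical map $\CP^\infty\to Q(\CP^\infty_+)$. Their extensions to infinite loop maps are therefore sections of $\partial$. The fibres of $\partial$ are $\Omega^\infty\MTSO(2)$ and $\Omega^{\infty-1}\MTSO(3)$ respectively, which gives the two splittings.
\end{proof}

For example, $K_1^\square(\Mfd1)\cong\Z/2$ and $K_1^\cube(\Mfd1)\cong\Z/2\oplus\Z$.

From now on cohomology has rational coefficients. For a class $c\in H^j(BSO(d))$, let $\kappa(c)$ be the characteristic class of bundles of closed $d$-manifolds obtained by integrating $c$ of the vertical tangent bundle along the fibres. Under the Thom isomorphism, $\kappa$ is the map induced by the Pontryagin--Thom construction.

\begin{thm}[Ebert \cite{Ebert}]\label{thm:Ebert}
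For $j>d$, consider
\[
\kappa\colon H^j(BSO(d))\longrightarrow\prod_\Sigma H^{j-d}(B\Diff(\Sigma)),
\]
where $\Sigma$ runs over the closed connected oriented $d$-manifolds. This map is injective if $d$ is even. Its kernel is spanned by $\mathcal L_j$ if $d$ is odd.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
The spectra $\MTSO(d)$ are bounded below and of finite type, so their homotopy groups are finitely generated. The statement on kernels and cokernels follows from the long exact sequences of Theorems \ref{thmA} and \ref{thmB}.

By Theorem \ref{thmB}, the group $\SK_{n,i}$ is the cokernel of $\alpha_*\colon\pi^s_{i+1}(\mM_+)\to\pi_i\MTSO(n)$. By the rational Hurewicz theorem and the Thom isomorphism, $\Hom(\SK_{n,i},\Q)$ is the kernel of the composite
\begin{equation}\label{eq:kappa}
H^{n+i}(BSO(n))\longrightarrow H^{n+i}(BSO(n-1))\xrightarrow{\ \kappa\ }H^{i+1}(\mM).
\end{equation}
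If $n$ is odd, the first map is injective, and so is the second by Theorem \ref{thm:Ebert}. If $n$ is even, the first map is surjective with kernel $e\cdot H^i(BSO(n))$, and the kernel of the second is spanned by $\mathcal L_{n+i}$. This proves the statements about $\SK_{n,i}$.

In the same way, Theorem \ref{thmA} shows that $\Hom(\SKbar_{n,i},\Q)$ is the kernel of the composite
\[
H^{n+i}(BSO(n+1))\longrightarrow H^{n+i}(BSO(n))\longrightarrow H^{i+1}(\mT).
\]
The inclusion of objects $\mM\to\mT\to B\Cob_n\simeq\Omega^{\infty-1}\MTSO(n)$ is the Pontryagin--Thom map of the family $\mathbb R\times\Sigma$, and so it agrees with the restriction of $\alpha$ to $\mM$. Hence the second map, followed by restriction to $\mM$, is \eqref{eq:kappa}. If $n$ is odd, the second map is therefore injective. The kernel of the composite is then the kernel of the first map, which is $e\cdot H^{i-1}(BSO(n+1))$. Multiplication by $e$ is injective, so dualising gives the last claim.
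\end{proof}

\begin{remk}
For even $n$, the same argument shows that $\Hom(\SKbar_{n,i},\Q)$ is contained in $p_{n/2}\cdot H^{i-n}(BSO(n+1))+\Q\cdot\mathcal L_{n+i}$. Equality holds for $n=2$, by the splitting in Theorem \ref{thmC}(1). We do not prove equality for even $n\geq4$.
\end{remk}

\begin{thebibliography}{HMMRS}

\bibitem[BF]{BF} A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem[CS]{CS} M.~Calle and M.~Sarazola, \emph{Squares $K$-theory and 2-Segal spaces}, preprint, 2024.

\bibitem[CKMZ]{CKMZ} J.~Campbell, J.~Kuijper, M.~Merling and I.~Zakharevich, \emph{Algebraic $K$-theory for squares categories}, preprint, 2023.

\bibitem[Eb]{Ebert} J.~Ebert, \emph{Algebraic independence of generalized MMM-classes}, Algebr. Geom. Topol. 11 (2011), 69--105.

\bibitem[GMTW]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009), 195--239.

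\bibitem[Ge]{Genauer} J.~Genauer, \emph{Cobordism categories of manifolds with corners}, Trans. Amer. Math. Soc. 364 (2012), 519--550.

\bibitem[HMMRS]{HMMRS} R.~S. Hoekzema, M.~Merling, L.~Murray, C.~Rovi and J.~Semikina, \emph{Cut and paste invariants of manifolds via algebraic $K$-theory}, Topology Appl. 316 (2022), 108105.

\bibitem[HRS]{HRS} R.~S. Hoekzema, C.~Rovi and J.~Semikina, \emph{A $K$-theory spectrum for cobordism cut and paste groups}, Algebr. Geom. Topol. 25 (2025), 3287--3314.

\bibitem[KKNO]{KKNO} U.~Karras, M.~Kreck, W.~D. Neumann and E.~Ossa, \emph{Cutting and pasting of manifolds; SK-groups}, Publish or Perish, 1973.

\bibitem[MS]{MS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

\bibitem[MRS]{MRS} M.~Merling, G.~Raptis and J.~Semikina, \emph{Parametrized scissors congruence $K$-theory of manifolds and cobordism categories}, arXiv:2504.01810.

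\bibitem[Ng]{Nguyen} H.~K. Nguyen, \emph{On the infinite loop space structure of the cobordism category}, Algebr. Geom. Topol. 17 (2017), 1021--1040.

\bibitem[RS1]{RS19} G.~Raptis and W.~Steimle, \emph{A cobordism model for Waldhausen $K$-theory}, arXiv:1711.08779.

\bibitem[RS2]{RSh} G.~Raptis and W.~Steimle, \emph{On the $h$-cobordism category. I}, arXiv:1805.04395.

\bibitem[RS3]{RS26} G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052.

\bibitem[Se]{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Sm]{Smale} S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. 10 (1959), 621--626.

\bibitem[St]{Steimle} W.~Steimle, \emph{An additivity theorem for cobordism categories}, Algebr. Geom. Topol. 21 (2021), 601--646.

\bibitem[Wa]{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

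\end{thebibliography}

\end{document}
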